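\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\bar{\mathbb Q}_\ell}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\R}{\mathrm R}
\newcommand{\HH}{\mathrm H}
\newcommand{\HHH}{\mathcal H}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\FF}{\mathcal F}
\newcommand{\GGG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\Dbc}{\mathcal D^b_c}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Local convolution on the torus via vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of A. Rojas-Le\'on expresses the local monodromies of the convolution of two $\ell$-adic perverse sheaves on $\Gm$ as direct sums of bi-exact functors of the local monodromies of the factors. We give a short proof, in which all these functors are defined by one formula and all points of $\PP^1$ are treated together. It uses neither the Fourier transform nor the slope filtration, and its only computation is the order of the pole in an Artin--Schreier equation. The decomposition is functorial, and holds for arbitrary perverse sheaves over any algebraically closed field of positive characteristic.
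\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $\ell\neq p$ be a prime, and write $\mu$ for the group law of the torus $\Gm$ over $k$. Two objects $K,L\in\Dbc(\Gm,\QQ)$ have a convolution
$$
K\ast_!L=\R\mu_!(K\boxtimes L),
$$
the geometric counterpart of the convolution of functions on the multiplicative group of a finite field. One would like to read off its ramification from that of $K$ and $L$.

For the additive group, the analogous question is answered by Laumon's local Fourier transform \cite[2.7]{Lau87}. For the torus, N. Katz answered it when $K$ and $L$ are lisse, tame at $0$ and totally wild at infinity \cite[Chapters 6 and 7]{Kat88}. The general result is due to A. Rojas-Le\'on \cite[Theorems 4.1, 4.11 and 5.1]{RL13}. Let $X$ be the closure in $(\PP^1)^3$ of the surface $z=xy$ in $\Gm^3$, and let $K_{(s)}$ be the vanishing cycles of $K$ at $s$ if $s\in k^\times$, and the wild part of its monodromy at $s$ if $s=0,\infty$. For $k=\bar{\mathbb F}_p$, he attaches a bi-exact functor $\rho^{(u)}_{(s,t)}$ to each point $(s,t,u)$ of $X$, and shows that
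\begin{equation}\label{main}
(K\ast_!L)_{(u)}\cong\bigoplus_{(s,t)\,:\,(s,t,u)\in X}\rho_{(s,t)}^{(u)}(K_{(s)},L_{(t)})
\end{equation}
for all semisimple perverse $K,L$ and all $u\in\PP^1(k)$. The functors are built case by case, partly recursively, from Katz's local convolution and the local Fourier transforms. The proof of \eqref{main} is an induction on the number of Fourier transforms needed to make $K$ and $L$ lisse and tame at $0$. It depends on a conjecture of Katz about slopes, which has to be proved first. The later article \cite{RL18} computes the functors explicitly in many cases, taking \eqref{main} as known. We know of no other proof in the literature.

In this article we prove \eqref{main} directly, and without assuming semisimplicity. For every $(s,t,u)\in X$ we take $\rho_{(s,t)}^{(u)}(\FF,\GGG)$ to be the $\HH^1$ of the Milnor fibre of $z:X\to\PP^1$ at that point with coefficients in $\FF\boxtimes\GGG$, or its wild part if $u=0,\infty$. The vanishing cycles of $K\boxtimes L$ on the fibre $X_u$ (their wild part if $u=0,\infty$) have finite support, so $(K\ast_!L)_{(u)}$ is a direct sum of local terms. When one factor is a Kummer sheaf the sum is zero, hence so is each term. Finally, the germ of $K$ at $s$ differs from $K_{(s)}$ only by germs of Kummer sheaves, so the local terms depend only on $K_{(s)}$ and $L_{(t)}$. Beyond the general formalism of vanishing cycles, we need only Artin's vanishing theorem and the Katz--Gabber extension theorem. No result of \cite{RL13} or of \cite[Chapters 5--7]{Kat88} enters the proof.

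Several of these ideas come from earlier work. Compactifying and showing that the vanishing cycles are punctual is the method of Laumon's stationary phase principle \cite{Lau87} and of \cite[Chapter 6]{Kat88}. Our formula for $\rho$ is Katz's at $(\infty,\infty,\infty)$, and is modelled on the local additive convolution of Deligne and Laumon \cite[2.7.2]{Lau87} (see also \cite{Ill17}). At $(1,1,1)$, a description of this kind is deduced from \eqref{main} in \cite[Lemma 5.5]{RL13}. The tameness assertion in Proposition \ref{support} is essentially \cite[Lemma 6.5.3]{Kat88}; we need it only at generic points, where we prove it by Galois theory. A global convolution with a Kummer sheaf is used to discard a local term at $(\infty,\infty,\infty)$ in the proof of \cite[Lemma 4.3]{RL13}. Our observation is that, on $X$, this device works at all points at once and replaces any local analysis at the closed points.

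Section 2 fixes the notation and lists the standard facts that we use. The finiteness of the support is proved in Section 3, and formula \eqref{main} in Section 4, as Theorem \ref{theorem}. The formulas of \cite{RL13} for the dimensions and slopes of the functors are separate results, which we neither use nor reprove; Remark \ref{comparison} shows that they apply to the functors defined here.

\section{Review of vanishing cycles and local monodromy}

For $s\in\PP^1(k)$, let $T_s$ be the henselization of $\PP^1$ at $s$, $\eta_s$ its generic point and $\bar\eta_s$ the spectrum of a separable closure of $k(\eta_s)$. Let $I_s=\Gal(\bar\eta_s/\eta_s)$ be the inertia group and $P_s$ its wild inertia subgroup. We identify the category $\RR_s$ of finite dimensional continuous $\QQ$-representations of $I_s$ with that of $\QQ$-sheaves on $\eta_s$, and write $\FF_!$ for the extension by zero of $\FF\in\RR_s$ to $T_s$.

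The pro-$p$ group $P_s$ acts on any $V\in\RR_s$ through a finite quotient. Averaging over it gives a functorial decomposition $V=V^{P_s}\oplus V^w$ into a tame and a wild part. The same applies to constructible sheaves with a continuous action of $I_s$, compatibly with stalks and cohomology. We put
$$
V^\natural=\begin{cases}V&\text{if }s\in k^\times,\\ V^w&\text{if }s=0,\infty.\end{cases}
$$
This is an exact functor. Let $\RR_s^\natural\subseteq\RR_s$ be the full subcategory of those $V$ with $V^\natural=V$.

Let $f:Y\to\PP^1$ be of finite type, $M\in\Dbc(Y,\QQ)$ and $u\in\PP^1(k)$. The vanishing cycles $\R^i\Phi_f(M)$ are constructible sheaves on the fibre $Y_u$ with a continuous action of $I_u$ \cite[XIII]{SGA7}, \cite[Th.\ finitude, 3.2]{SGA45}. At a geometric point $\xi$ of $Y_u$,
\begin{equation}\label{stalk}
\R\Phi_f(M)_\xi=\Cone\big(M_\xi\to\R\Gamma(Z_\xi,M)\big),\qquad Z_\xi=Y_{(\xi)}\times_{T_u}\bar\eta_u,
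\end{equation}
where $Y_{(\xi)}$ is the strict henselization. The scheme $Z_\xi$ is called the \emph{Milnor fibre}. The stalk \eqref{stalk} is zero if, near $\xi$, the map $f$ is smooth and the cohomology sheaves of $M$ are lisse. If $f$ is proper, proper base change gives an $I_u$-equivariant spectral sequence \cite[XIII, 2.1.7--2.1.8]{SGA7}
\begin{equation}\label{proper}
\HH^a(Y_u,\R^b\Phi_f(M))\Longrightarrow\R^{a+b}\Phi_{\mathrm{id}}(\R f_*M)_u.
\end{equation}

\emph{Objects of $\Dbc(\Gm,\QQ)$ will always be extended by zero to $\PP^1$.} For such an object $K$ and $s\in\PP^1(k)$ we set
$$
\varphi^i_s(K)=\R^i\Phi_{\mathrm{id}}(K)_s^\natural=\HH^i\big(\Cone(K_s\to K_{\bar\eta_s})\big)^\natural,\qquad K_{(s)}=\varphi_s^{-1}(K)\in\RR_s^\natural,
$$
and call $K_{(s)}$ the \emph{local monodromy} of $K$ at $s$. (For $s=0,\infty$ it is written $K^w_{(s)}$ in \cite{RL13}.) Suppose that $K$ lies in perverse degrees $\geq 0$, that is, $\HHH^i(K)=0$ for $i<-1$ and $\HHH^{-1}(K)$ has no punctual sections. Then $\varphi^i_s(K)=0$ for $i<-1$. If $K$ is perverse, $\varphi_s^i(K)=0$ for all $i\neq-1$.

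We use Artin's vanishing theorem \cite[4.1.1, 4.1.2]{BBD} in two forms. First, a sheaf on an affine curve over a separably closed field has no cohomology in degrees $\geq2$. Second, $\R\mu_!$ is left exact for the perverse $t$-structure, because $\mu$ is affine. As an external product of perverse sheaves is perverse, it follows that
\begin{equation}\label{artin}
\varphi_u^i(K\ast_!L)=0\qquad\text{for $K,L$ perverse and $i<-1$.}
\end{equation}

The Katz--Gabber theorem \cite[Theorem 1.5.6]{Kat86} says that every object of $\RR_\infty$ is the restriction of a lisse sheaf on $\Gm$ which is tame at $0$. After an automorphism of $\PP^1$, it extends any $\FF\in\RR_s^\natural$ to a lisse sheaf on $\PP^1-\{s,s'\}$, tame at $s'$, where we choose $s'\in\{0,\infty\}-\{s\}$. Restrict this sheaf to $\Gm-\{s\}$, extend it by zero and place it in degree $-1$. The result is a perverse sheaf $\widetilde\FF$ on $\Gm$ with
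\begin{equation}\label{KG}
\widetilde\FF|_{T_s}\cong\FF_![1],\qquad \widetilde\FF_{(r)}=0\quad\text{for }r\neq s.
\end{equation}

By a \emph{Kummer sheaf} we mean the rank one lisse sheaf $\LL$ on $\Gm$ attached to a continuous character, of finite order or not, of the Galois group of the tower of power maps $[n]:\Gm\to\Gm$, $p\nmid n$. This group is also the tame quotient of $I_0$ and of $I_\infty$. Since the maps $[n]$ are homomorphisms, $\mu^*\LL\cong\LL\boxtimes\LL$. All the $\varphi^i_s$ vanish on Kummer sheaves. In particular, it makes no difference whether \eqref{main} is stated for perverse sheaves or, as in \cite{RL13}, for their classes modulo Kummer objects.

\section{The support of the vanishing cycles}

In homogeneous coordinates $x=x_1/x_0$, $y=y_1/y_0$, $z=z_1/z_0$, the surface $X\subseteq(\PP^1)^3$ has equation $x_1y_1z_0=x_0y_0z_1$. We regard $x,y,z$ as maps $X\to\PP^1$, and write $X_u$ for the fibre of $z$ over $u$. For $u\in k^\times$ it consists of the points $(s,u/s,u)$ with $s\in\PP^1$. For $u=0,\infty$ it is the union of the two lines $x=z=u$ and $y=z=u$. The aim of this section is the following result.

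\begin{prop}\label{support}
Let $K,L\in\Dbc(\Gm,\QQ)$ and $M=x^*K\otimes y^*L$. For every $u\in\PP^1(k)$ and $i\in\ZZ$, the sheaf $\R^i\Phi_z(M)^\natural$ on $X_u$ has finite support.
\end{prop}

For $u=0,\infty$ it rests on the fact that two uniformizers with transcendental ratio have independent wild ramification.

\begin{lem}\label{independent}
Let $\mathcal O$ be a strictly henselian discrete valuation ring containing $k$, with fraction field $E$, and let $y,z$ be uniformizers such that the residue class of $z/y$ is transcendental over $k$. Let $J=\Gal(E^{sep}/E)$, let $Q\subseteq J$ be the wild inertia group, and let $\alpha,\beta:J\to I_0$ be induced by the maps $y,z:\Spec\mathcal O\to T_0$. Then $(\alpha,\beta):Q\to P_0\times P_0$ is surjective.
\end{lem}

\begin{proof}
Let $E_0=k(\eta_0)$, and let $\varpi\in E_0$ be the coordinate of $\PP^1$. The groups $P_0$ and $Q$ are the absolute Galois groups of the maximal tame extensions $E_0^t$ and $E^t$. The field $E_0^t$ is generated over $E_0$ by a compatible system of powers $\varpi^r$, $r\in\ZZ_{(p)}$. Write $y^r,z^r\in E^t$ for their images under the two embeddings $E_0^{sep}\to E^{sep}$ that define $\alpha$ and $\beta$. The valuation $v$ of $E^t$, normalized by $v(z)=1$, has value group $\ZZ_{(p)}$.

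A proper closed subgroup of a pro-$p$ group lies in an open normal subgroup of index $p$. So if the lemma fails, there are characters $\chi_1,\chi_2:P_0\to\ZZ/p$, not both trivial, with $\chi_1\circ\alpha+\chi_2\circ\beta=0$ on $Q$. By Artin--Schreier theory, $\chi_1$ and $\chi_2$ are given by elements of $E_0^t$, taken modulo those of the form $h^p-h$. Every integral element is of that form by Hensel's lemma, and so is $c^p\varpi^{-pr}-c\varpi^{-r}$ for $c\in k$. We may therefore represent $\chi_1$ and $\chi_2$ by finite sums $\sum c_r\varpi^{-r}$ and $\sum d_r\varpi^{-r}$, with $c_r,d_r\in k$, over positive exponents $r\in\ZZ_{(p)}-p\ZZ_{(p)}$. The relation between the characters then reads
$$
\sum_r(c_ry^{-r}+d_rz^{-r})=h^p-h\qquad\text{for some }h\in E^t.
$$
Take the largest $r$ with $(c_r,d_r)\neq(0,0)$. The residue class of the unit $z^r/y^r$ is not in $k$, so $c_rz^r/y^r+d_r$ is a unit, and the left hand side has valuation $-r<0$. Hence $-r=p\,v(h)\in p\ZZ_{(p)}$, a contradiction.
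\end{proof}

\begin{proof}[Proof of Proposition \ref{support}]
If $u\in k^\times$, then near all but finitely many points of $X_u$ the map $z$ is smooth and $M$ has lisse cohomology sheaves, so the assertion is clear.

Let $u=0$ or $\infty$. By constructibility, it is enough to show that $P_u$ acts trivially on $\R^i\Phi_z(M)_\gamma$, where $\gamma$ is a geometric generic point of a component of $X_u$. Inverting all three coordinates or exchanging $x$ and $y$ if necessary, we may assume that this component is $y=z=0$. Near $\gamma$, the surface $X$ is $\Gm\times\AAA^1$ with coordinates $(x,y)$, and $z=xy$. Thus Lemma \ref{independent} applies to $X_{(\gamma)}=\Spec\mathcal O$, and we use its notation.

The map $x:\Spec\mathcal O\to\PP^1$ factors through a geometric generic point of $\PP^1$, so $x^*K$ is constant on $\Spec\mathcal O$. Therefore $J$ acts through $\alpha$ on the stalk $V$ of $\HHH^i(M)$ at $\Spec E^{sep}$.

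Since $z$ is a uniformizer, $\beta$ induces an isomorphism $J/Q\cong I_0/P_0$, and $\beta(Q)=P_0$ by the lemma. So $\beta$ is surjective, and its kernel $N$ lies in $Q$. The Milnor fibre $Z_\gamma$ is then the spectrum of the field $(E^{sep})^N$. As $N$ is a pro-$p$ group and $M_\gamma=0$, formula \eqref{stalk} gives
$$
\R^i\Phi_z(M)_\gamma=V^N,
$$
with its natural action of $I_0=J/N$. By the lemma, every $\sigma\in P_0$ can be written as $\beta(\tau)$ with $\alpha(\tau)=1$. Such a $\tau$ acts trivially on $V$, so $\sigma$ acts trivially on $V^N$.
\end{proof}

\section{Local monodromy of a convolution}

We can now define the local convolution functors and prove the decomposition. For $\xi=(s,t,u)\in X(k)$, let $Z_\xi$ be the Milnor fibre of $z$ at $\xi$. The maps $x$ and $y$ send $X_{(\xi)}$, and hence $Z_\xi$, to $T_s$ and $T_t$.

\begin{thm}\label{theorem}
For every $\xi=(s,t,u)\in X(k)$, the formula
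$$
\rho_{(s,t)}^{(u)}(\FF,\GGG)=\HH^1(Z_\xi,\,x^*\FF_!\otimes y^*\GGG_!)^\natural
$$
defines a bi-exact functor $\RR_s^\natural\times\RR_t^\natural\to\RR_u^\natural$, and $\rho_{(s,t)}^{(u)}(\FF,\GGG)\cong\rho_{(t,s)}^{(u)}(\GGG,\FF)$. For all perverse sheaves $K,L$ on $\Gm$ and all $u\in\PP^1(k)$ there is an isomorphism of $I_u$-representations, functorial in $K$ and $L$,
$$
(K\ast_!L)_{(u)}\cong\bigoplus_{(s,t,u)\in X_u(k)}\rho_{(s,t)}^{(u)}(K_{(s)},L_{(t)}).
$$
\end{thm}

For $u=\infty$, the sum runs over the pairs $(\infty,\infty)$, $(0,\infty)$, $(\infty,0)$, and $(s,\infty)$, $(\infty,t)$ with $s,t\in k^\times$. This is \cite[Theorem 4.1]{RL13}, and the case $u=0$ is \cite[Theorem 4.11]{RL13}. For $u\in k^\times$ it runs over $(0,\infty)$, $(\infty,0)$ and the pairs in $k^\times\times k^\times$ with $st=u$, which is \cite[Theorem 5.1]{RL13}.

For complexes $A$ on $T_s$ and $B$ on $T_t$, put
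$$
\Phi^i_\xi(A,B)=\HH^i\Big(\Cone\big(A_s\otimes B_t\to\R\Gamma(Z_\xi,x^*A\otimes y^*B)\big)\Big)^\natural.
$$
An exact triangle in either variable gives a long exact sequence. Since $\FF_!$ has zero stalk at $s$, we have $\rho_{(s,t)}^{(u)}(\FF,\GGG)=\Phi^1_\xi(\FF_!,\GGG_!)$. An object of $\Dbc(\Gm,\QQ)$, used as an argument of $\Phi^i_\xi$, stands for its restriction to $T_s$ or $T_t$. By \eqref{stalk}, $\Phi^i_\xi(K,L)$ is then the stalk at $\xi$ of the sheaf in Proposition \ref{support}. All complexes used below come from such restrictions by shifts and cones, so all the groups that occur are finite dimensional.

\begin{lem}\label{sum}
For $K,L\in\Dbc(\Gm,\QQ)$, $u\in\PP^1(k)$ and $i\in\ZZ$ there is a functorial isomorphism
$$
\varphi^i_u(K\ast_!L)\cong\bigoplus_{\xi\in X_u(k)}\Phi^i_\xi(K,L).
$$
\end{lem}

\begin{proof}
The object $M=x^*K\otimes y^*L$ is the extension by zero of $K\boxtimes L$ from the open subset $\Gm\times\Gm$ of $X$, on which $z=\mu$. As $z$ is proper, $\R z_*M=K\ast_!L$. Apply the exact functor $\natural$ to the spectral sequence \eqref{proper}. By Proposition \ref{support} only the terms with $a=0$ remain, and each of these is the direct sum of the stalks.
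\end{proof}

\begin{lem}\label{kummer}
If $\LL$ is a Kummer sheaf and $L\in\Dbc(\Gm,\QQ)$, then $\Phi^i_\xi(\LL,L)=0$ and $\Phi^i_\xi(L,\LL)=0$ for all $\xi$ and $i$.
\end{lem}

\begin{proof}
We have $\LL\boxtimes L\cong\mu^*\LL\otimes\mathrm{pr}_2^*(\LL^{-1}\otimes L)$, and $(\mu,\mathrm{pr}_2)$ is an automorphism of $\Gm\times\Gm$. Hence
$$
\LL\ast_!L\cong\LL\otimes\R\Gamma_c(\Gm,\LL^{-1}\otimes L).
$$
So $\varphi^i_u(\LL\ast_!L)=0$ for all $u$ and $i$, and every summand in Lemma \ref{sum} vanishes. The second assertion follows by symmetry.
\end{proof}

\begin{lem}\label{germ}
Let $K$ be a perverse sheaf on $\Gm$ and $s\in\PP^1(k)$. There is a functorial morphism $K|_{T_s}\to(K_{(s)})_![1]$ whose cone is a successive extension of shifts of sheaves $\LL|_{T_s}$, with $\LL$ a Kummer sheaf.
\end{lem}

\begin{proof}
If $s=0$ or $\infty$, then $K|_{T_s}=V_![1]$ with $V=\HHH^{-1}(K)_{\bar\eta_s}$, and we take the projection $V\to V^w=K_{(s)}$. Its kernel is a representation of the abelian group $I_s/P_s$. It is thus a successive extension of tame characters, each of which is the restriction of a Kummer sheaf.

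If $s\in k^\times$, let $C$ be the constant complex on $T_s$ with value $\R\Gamma(T_s,K)=K_s$. The cone of the adjunction map $C\to K|_{T_s}$ has zero stalk at $s$, and its stalk at $\bar\eta_s$ is $\Cone(K_s\to K_{\bar\eta_s})=K_{(s)}[1]$. This gives the usual exact triangle
$$
C\to K|_{T_s}\to(K_{(s)})_![1]\to,
$$
in which $C$ is a sum of shifts of the trivial Kummer sheaf. The triangle is functorial, because $\R\Gamma(T_s,\FF_!)=0$ for every $\FF\in\RR_s$, so that there is no non-zero morphism from a constant complex to $\FF_![1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
Let $K,L$ be perverse and $\xi=(s,t,u)$, and put $\FF=K_{(s)}$, $\GGG=L_{(t)}$. Lemma \ref{germ} provides maps
$$
\Phi^{-1}_\xi(K,L)\to\Phi^{-1}_\xi(\FF_![1],L)\to\Phi^{-1}_\xi(\FF_![1],\GGG_![1])=\rho_{(s,t)}^{(u)}(\FF,\GGG).
$$
The first is an isomorphism by Lemma \ref{kummer} applied to $L$. The second is an isomorphism by the same lemma applied to $\widetilde\FF$, whose restriction to $T_s$ is $\FF_![1]$ by \eqref{KG}. Lemma \ref{sum} with $i=-1$ now gives the decomposition.

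The symmetry of $\rho$ comes from the automorphism of $X$ that exchanges $x$ and $y$. For bi-exactness, by the long exact sequences it suffices to show that $\Phi^i_\xi(\FF_!,\GGG_!)=0$ for $i\neq1$, for any $\FF\in\RR_s^\natural$ and $\GGG\in\RR_t^\natural$. This group is $\HH^i(Z_\xi,x^*\FF_!\otimes y^*\GGG_!)^\natural$. It vanishes for $i\geq2$, because $Z_\xi$ is a filtered projective limit of affine curves over $\bar\eta_u$. It is also equal to $\Phi_\xi^{i-2}(\widetilde\FF,\widetilde\GGG)$, which is a direct summand of $\varphi_u^{i-2}(\widetilde\FF\ast_!\widetilde\GGG)$ by Lemma \ref{sum}. So it vanishes for $i\leq0$ by \eqref{artin}.
\end{proof}

\begin{rem}\label{comparison}
By \eqref{KG} and the theorem, $\rho_{(s,t)}^{(u)}(\FF,\GGG)\cong(\widetilde\FF\ast_!\widetilde\GGG)_{(u)}$. If $\FF$ and $\GGG$ are irreducible, replacing $\widetilde\FF$ and $\widetilde\GGG$ by their semisimplifications does not change their local monodromies, since $K\mapsto K_{(r)}$ is exact on perverse sheaves. Hence any family of bi-exact functors satisfying \eqref{main} for semisimple perverse sheaves agrees with ours on irreducible representations, and up to semisimplification on all representations. In particular, for $k=\bar{\mathbb F}_p$ the dimensions, slopes and Swan conductors found in \cite[Propositions 4.4--4.6 and 5.10]{RL13} are also those of the functors of Theorem \ref{theorem}.
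\end{rem}

\begin{thebibliography}{BBD82}

\bibitem[BBD82]{BBD}
A.~A. Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem[Del77]{SGA45}
P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Mathematics, vol. 569, Springer-Verlag, Berlin, 1977.

\bibitem[DK73]{SGA7}
P.~Deligne and N.~M. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Mathematics, vol. 340, Springer-Verlag, Berlin, 1973.

\bibitem[Ill17]{Ill17}
L.~Illusie, \emph{Around the Thom--Sebastiani theorem, with an appendix by Weizhe Zheng}, Manuscripta Math. \textbf{152} (2017), 61--125; arXiv:1604.07004.

\bibitem[Kat86]{Kat86}
N.~M. Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier (Grenoble) \textbf{36} (1986), no.~4, 69--106.

\bibitem[Kat88]{Kat88}
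N.~M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Annals of Mathematics Studies, vol. 116, Princeton University Press, Princeton, NJ, 1988.

\bibitem[Lau87]{Lau87}
G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{65} (1987), 131--210.

\bibitem[RL13]{RL13}
A.~Rojas-Le\'on, \emph{Local convolution of $\ell$-adic sheaves on the torus}, Math. Z. \textbf{274} (2013), 1211--1230. Statement numbers refer to arXiv:1106.1398.

\bibitem[RL18]{RL18}
A.~Rojas-Le\'on, \emph{Explicit local multiplicative convolution of $\ell$-adic sheaves}, Rev. Mat. Iberoam. \textbf{34} (2018), no.~3, 1373--1386; arXiv:1605.08421.

\end{thebibliography}

\end{document}
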